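\documentclass[fleqn,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\NP}{\ensuremath{\mathbb{NP}}}
\newcommand{\ext}{\mathrm{ext}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{clai}{Claim}
\newtheorem{observation}{Observation}

\begin{document}

\title{Finding Minimum Independent Dominating Sets in $H$-Free Graphs: A Complete Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An {\em independent dominating set} of a graph is a set of pairwise nonadjacent vertices which contains a neighbor of every other vertex. The {\em Weighted Independent Domination} (WID) problem is to find such a set of minimum weight. It generalizes Efficient Domination and, on line graphs, Dominating Induced Matching.

Even without weights, the problem is \NP-complete for claw-free graphs, for $2P_3$-free graphs and for graphs of large girth, whereas its complexity was open already for $P_5$-free graphs. We prove that WID is solvable in polynomial time for $(P_6+\ell P_2)$-free graphs, for every fixed $\ell$. This determines the complexity of Independent Domination, with or without weights, on $H$-free graphs for every graph $H$. In contrast, we show that the edge version of the problem is \NP-complete for $P_5$-free graphs.
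\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G=(V,E)$ be a finite simple graph. A set $I \subseteq V$ is an {\em independent dominating set} ({\em i.d.s.}) of $G$ if its vertices are pairwise nonadjacent and every vertex outside $I$ has a neighbor in $I$. Equivalently, $I$ is a maximal independent set. The {\sc Independent Domination} (ID) problem is to decide whether $G$ has an i.d.s.\ of at most a given size. Given weights $\omega: V \to \mathbb{Z}$, the {\sc Weighted Independent Domination} (WID) problem is to find an i.d.s.\ of minimum weight.

Several well-studied problems are special cases of WID. Every i.d.s.\ $I$ satisfies $\sum_{v \in I}|N[v]| \ge |V|$, and equality means that each vertex is dominated exactly once, i.e., that $I$ is an {\em efficient dominating set}. Hence WID contains the {\sc Efficient Domination} (ED) problem; for its weighted version, use the weights $K|N[v]|+\omega(v)$ with $K$ large. ED on the line graph of $G$ is the {\sc Dominating Induced Matching} (DIM) problem on $G$. With negative weights, WID also contains {\sc Maximum Weight Independent Set} (MWIS).

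Much is known about these special cases when one induced subgraph $H$ is forbidden. We write $P_k$ for the chordless path on $k$ vertices, $H_1+H_2$ for a disjoint union, and $\ell H$ for $\ell$ disjoint copies of $H$. Brandst\"adt and Mosca solved DIM in polynomial time for $P_8$-free graphs \cite{BM-P8} and later for $P_9$-free graphs \cite{BM-P9}. ED is polynomial for $P_6$-free graphs \cite{BM-P6,LPL}, and hence for $(P_6+\ell P_2)$-free graphs \cite{BGM}, which completed its classification on $H$-free graphs. MWIS is polynomial for $P_5$-free graphs \cite{LVV} and for $P_6$-free graphs \cite{GKPP}.

For ID itself, a systematic study of forbidden induced subgraphs was begun by Boliac and Lozin \cite{BL}. The problem is \NP-complete for line graphs \cite{YG}, for graphs of large girth (see \cite{BL}) and for $2P_3$-free graphs \cite{Zv}. It is polynomial for $P_4$-free graphs, for $\ell P_2$-free graphs, which have only polynomially many maximal independent sets \cite{BY}, and for $(P_2+P_3)$-free graphs \cite{LMP}. Subclasses of $P_5$-free graphs were solved by Lozin, Mosca and Purcell \cite{LMP} and by Lozin, Malyshev, Mosca and Zamaraev \cite{LMMZ}. To our knowledge, the cases $H=P_5$, $H=P_6$ and $H=P_4+P_2$, among infinitely many others, have remained open. We settle all of them.

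\begin{theorem}\label{theo:main}
Let $H$ be a graph. If $H$ is an induced subgraph of $P_6+\ell P_2$ for some $\ell \ge 0$, then WID is solvable in polynomial time for $H$-free graphs. Otherwise, ID is \NP-complete for $H$-free graphs.
\end{theorem}

Thus the known boundary for efficient domination is in fact the boundary for the whole of independent domination. The situation for edges is different. An i.d.s.\ of the line graph of $G$ is a maximal matching of $G$, and finding a smallest one is equivalent to {\sc Edge Dominating Set} \cite{YG}. Milani\v{c} asked for the complexity of this problem on $P_k$-free graphs, $k \ge 5$ (see \cite{Han}), and Hanaka \cite{Han} recently proved \NP-completeness for $k \ge 8$. In Section \ref{sec:edge} we prove \NP-completeness for $k=5$, which answers the question.

\medskip

Our algorithm runs on the tree decompositions that Grzesik, Klimo\v{s}ov\'a, Pilipczuk and Pilipczuk \cite{GKPP} constructed for MWIS, following \cite{BT,LVV}. For domination one also has to remember which vertices outside a subproblem are dominated from inside it. Keeping one partial solution for each such set is the idea behind algorithms for boolean-width \cite{BTV}, but in general there are exponentially many of these sets. Our main tool, Lemma \ref{lemm:traces}, shows that the {\em maximal} independent sets of a subproblem produce only polynomially many, unless a large induced matching is attached to the outside in a particular way. Induced matchings were used earlier to bound numbers of maximal independent sets in \cite{BY,Yol}.

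\section{Definitions and Basic Properties}\label{sec:basic}

\subsection{Basic notions}

Let $n=|V|$. Two vertices {\em see} each other if they are adjacent, and {\em miss} each other otherwise. Two sets miss each other if they are disjoint and no edge joins them. For $X \subseteq V$, let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$, and let $N[X]=X \cup N(X)$. The set $X$ {\em dominates} $Y$ if $Y \subseteq N[X]$. We write $G[X]$ for the subgraph induced by $X$ and $G-X$ for $G[V \setminus X]$. Components are identified with their vertex sets. An {\em induced matching} is a set of edges which pairwise miss each other.

A {\em tree decomposition} of $G$ is a tree $T$ with a {\em bag} $\Omega_x \subseteq V$ for each node $x$, such that every edge lies in some bag and, for every vertex $y$, the nodes whose bags contain $y$ form a nonempty subtree $T_y$. Empty and repeated bags are allowed.

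A {\em minimal triangulation} of $G$ is a chordal graph obtained by adding an inclusion-minimal set of edges to $G$. A {\em potential maximal clique} of $G$ is a maximal clique of some minimal triangulation. Recall that the maximal cliques of a chordal graph are the bags of a tree decomposition of that graph.

For $W \subseteq V$, a {\em solution of $W$} is an i.d.s.\ $J$ of $G[W]$. Its {\em trace} is the set $N(J) \setminus W$. The following facts are immediate.

\begin{observation}\label{obs:trace}
\mbox{ }
\begin{itemize}
\item[$(i)$] Let $W_1$ miss $W_2$, and let $J_i$ be a solution of $W_i$. Then $J_1 \cup J_2$ is a solution of $W_1 \cup W_2$, and its trace is the union of the two traces.
\item[$(ii)$] Let $W \subseteq D$, and let $J$ be a solution of $W$ with trace $S$. Then $J$ is a solution of $D$ if and only if $D \setminus W \subseteq S$. In this case its trace as a solution of $D$ is $S \setminus D$.
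\end{itemize}
\end{observation}

\subsection{The \NP-complete cases}

The second half of Theorem \ref{theo:main} follows from known results \cite{BL,YG,Zv}. We recall the arguments.

\begin{lemma}\label{lemm:hard}
If there is no $\ell$ such that $H$ is an induced subgraph of $P_6+\ell P_2$, then ID is \NP-complete for $H$-free graphs.
\end{lemma}

{\bf Proof.} The graph $H$ contains an induced cycle, claw or $2P_3$. Otherwise it would be a disjoint union of paths with at most six vertices each, at most one of which has more than two vertices.

{\em Claw.} ID is \NP-complete for line graphs \cite{YG}, and these are claw-free.

{\em Cycle.} Subdividing an edge three times raises the domination number by exactly one. So {\sc Dominating Set} is \NP-complete for graphs of girth greater than $|V(H)|$ in which every edge has an end of degree two. In such a graph, take a minimum dominating set $D$ inducing as few edges as possible. Suppose that $xy$ is an edge in $D$ with $N(x)=\{y,z\}$. By minimality, $x$ is the only vertex of $D$ dominating $z$, and exchanging $x$ for $z$ lowers the number of edges. Hence $D$ is independent, and the two problems coincide on these graphs.

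{\em $2P_3$.} Take a CNF formula with $m$ variables in which no clause contains two opposite literals. Form an edge $x\overline{x}$ for each variable and a clique with one vertex for each clause, and join each clause to its literals. Every $P_3$ meets the clique, so the graph is $2P_3$-free. An i.d.s.\ has at most one clause vertex and therefore meets each edge $x\overline{x}$. Thus an i.d.s.\ of size at most $m$ is the same as a satisfying assignment.
\qed

\subsection{Tree decompositions of $P_6$-free graphs}

The algorithm uses two results from the literature. The first is the structural theorem behind the MWIS algorithm for $P_6$-free graphs.

\begin{theorem}[\cite{GKPP}]\label{theo:GKPP}
Given a $P_6$-free graph $G$, one can compute in polynomial time a family ${\cal F}$ of vertex sets with the following property. For every maximal independent set $I$ of $G$ there is a minimal triangulation of $G$ such that no added edge has an end in $I$ and all maximal cliques of the triangulation belong to ${\cal F}$.
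\end{theorem}

\begin{theorem}[\cite{BT}]\label{theo:BT}
A nonempty set $\Omega \subseteq V$ is a potential maximal clique of $G$ if and only if
\begin{itemize}
\item[$(i)$] any two nonadjacent vertices of $\Omega$ have neighbors in a common component of $G-\Omega$, and
\item[$(ii)$] $N(C) \neq \Omega$ for every component $C$ of $G-\Omega$.
\end{itemize}
\end{theorem}

For a $P_6$-free graph $G$, let $\Pi(G)$ consist of the potential maximal cliques in ${\cal F}$ together with all neighborhoods $N(v)$, $v \in V$. By Theorems \ref{theo:GKPP} and \ref{theo:BT}, it can be computed in polynomial time. Fix a nondecreasing polynomial $p$ such that $|\Pi(G)| \le p(n)$.

\begin{lemma}\label{lemm:td}
Let $I$ be an i.d.s.\ of a nonempty $P_6$-free graph $G$. Then $G-I$ has a tree decomposition such that every bag belongs to $\Pi(G)$ and $N(v)$ is a bag for every $v \in I$.
\end{lemma}

{\bf Proof.} Take a tree decomposition whose bags are the maximal cliques of the triangulation from Theorem \ref{theo:GKPP}. A bag containing a vertex $v \in I$ is a subset of $N[v]$, and so it contains no other vertex of $I$. Replace every such bag by $N(v)$.

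Now all bags belong to $\Pi(G)$ and avoid $I$, and every edge of $G-I$ still lies in a bag. For $y \notin I$, the nodes whose new bags contain $y$ are those of the old subtree $T_y$ and of the old subtrees $T_v$, $v \in N(y) \cap I$. Each of these subtrees $T_v$ meets $T_y$, so their union is a subtree.
\qed

\section{The Number of Traces}\label{sec:traces}

In this section, $G$ is an arbitrary graph and $k \ge 1$ is an integer.

\subsection{A covering lemma}

\begin{lemma}\label{lemm:cover}
Let $U \subseteq V$ and $Y \subseteq N(U)$. Let $T$ be a tree with a nonempty subtree $T_y$ for each $y \in Y$. Assume:
\begin{itemize}
\item[$(*)$] There are no $a_1,\ldots,a_k \in U$ and $y_1,\ldots,y_k \in Y$ such that $T_{y_1},\ldots,T_{y_k}$ are pairwise disjoint and $a_i$ sees $y_j$ exactly when $i=j$.
\end{itemize}
Then there are a set $R$ of at most $k^2$ nodes of $T$ and a set $U_0 \subseteq U$ of at most $k^3$ vertices such that, for every $y \in Y$, the subtree $T_y$ meets $R$ or $y \in N(U_0)$.
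\end{lemma}

{\bf Proof.} Call a family of subsets of $Y$ {\em separated} if $T_y \cap T_{y'}=\emptyset$ whenever $y$ and $y'$ belong to different members. We refer to its members as {\em pieces}.

\begin{clai}\label{claim:pieces}
For every separated family, some set of fewer than $k$ vertices of $U$ dominates all pieces, with fewer than $k^2$ exceptions.
\end{clai}

{\em Proof.} Start with $U':=U$ and with all pieces {\em active}. We perform $k$ rounds. In round $i$, replace $U'$ by an inclusion-minimal subset which still dominates all active pieces. By minimality, every $a \in U'$ has a neighbor $y_i(a)$ which lies in an active piece and sees no other vertex of $U'$. By $(*)$, the vertices $y_i(a)$, $a \in U'$, lie in fewer than $k$ pieces. Make these pieces inactive.

At the end, fewer than $k^2$ pieces are inactive, and $U'$ dominates the others. Suppose that the final set $U'$ has $k$ distinct vertices $a_1,\ldots,a_k$. They belonged to $U'$ in every round, so $a_i$ sees $y_j(a_j)$ exactly when $i=j$. Vertices chosen in different rounds lie in different pieces, so $y_1(a_1),\ldots,y_k(a_k)$ have pairwise disjoint subtrees. This contradicts $(*)$.
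\hfill $\diamond$

\medskip

Call a subset of $Y$ {\em big} if it is not dominated by fewer than $k$ vertices of $U$. By Claim \ref{claim:pieces}, a separated family of big sets has fewer than $k^2$ members.

Root $T$, and count each node among its own descendants. Start with $Y':=Y$ and $R:=\emptyset$. For a node $x$, let $Y'(x)$ be the set of those $y$ in the current set $Y'$ for which $T_y$ consists of descendants of $x$. As long as $Y'$ is big, do the following:
\begin{itemize}
\item[(a)] Choose a node $x$ such that $Y'(x)$ is big but $Y'(x')$ is not big for any child $x'$ of $x$. Such a node exists, since $Y'(x)=Y'$ for the root $x$.
\item[(b)] Add $x$ to $R$, and record the sets $Y'(x')$ for all children $x'$ of $x$.
\item[(c)] Delete from $Y'$ every $y$ such that $T_y$ contains a descendant of $x$.
\end{itemize}

By (c), the big sets chosen in (a) form a separated family. Hence the process stops with $|R|<k^2$. If $y$ is deleted in (c), then $T_y$ contains $x$ or $y$ belongs to a set recorded in (b). So it remains to dominate the recorded sets and the final set $Y'$.

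These sets form a separated family, and none of them is big. By Claim \ref{claim:pieces}, at most $k-1$ vertices of $U$ dominate all but at most $k^2-1$ of them. Each exception needs at most $k-1$ further vertices. In total we use at most $k^2(k-1)$ vertices.
\qed

\subsection{Traces and combs}

Let $W \subseteq V$. A {\em $k$-comb at $W$} consists of an induced matching $y_1z_1,\ldots,y_kz_k$ in $G[W]$ and vertices $a_1,\ldots,a_k \notin W$ such that, for each $i$, the only neighbor of $a_i$ among the $2k$ vertices of the matching is $y_i$. Edges between the vertices $a_i$ are arbitrary.

\begin{lemma}\label{lemm:traces}
If $G[W]$ is $P_6$-free and there is no $k$-comb at $W$, then the solutions of $W$ have at most $(p(n)+1)^{k^2}(n+1)^{k^3}$ different traces.
\end{lemma}

{\bf Proof.} We may assume $W \neq \emptyset$. Let $J$ be a solution of $W$, and put
\[
U:=V \setminus (W \cup N(J)), \qquad Y:=N(U) \cap W.
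\]
The trace of $J$ is $V \setminus (W \cup U)$, so it suffices to count the possible sets $U$.

Since $U$ misses $J$, we have $Y \subseteq W \setminus J$. Apply Lemma \ref{lemm:td} to $G[W]$ and $J$. This gives a tree $T$ and a subtree $T_y$ for each $y \in Y$.

We check condition $(*)$. Suppose that $a_1,\ldots,a_k,y_1,\ldots,y_k$ violate it. As $J$ dominates $W$, each $y_i$ has a neighbor $z_i \in J$. For $i \neq j$, no bag contains both $y_i$ and $y_j$. Hence $y_i$ misses $y_j$. Also $z_i$ misses $y_j$, because $N(z_i) \cap W$ is a bag. Since $J$ is independent, the edges $y_iz_i$ form an induced matching. The vertices $a_i$ lie in $U$ and therefore miss $J$. Thus we have a $k$-comb at $W$, a contradiction.

Take $R$ and $U_0$ from Lemma \ref{lemm:cover}, and let
\[
Z:=N(U_0) \cup \bigcup_{x \in R}\Omega_x.
\]
Then $Y \subseteq Z$ and $Z \cap J=\emptyset$. Consequently,
\begin{equation}\label{eq:decode}
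U=\{a \in V \setminus W: N(a) \cap W \subseteq Z\}.
\end{equation}
Indeed, for $a \in U$ all neighbors of $a$ in $W$ lie in $Y$, while every other vertex of $V \setminus W$ has a neighbor in $J$. By (\ref{eq:decode}), the set $U$ is determined by at most $k^2$ members of $\Pi(G[W])$ and at most $k^3$ vertices.
\qed

\section{The Structure of $(P_6+\ell P_2)$-Free Graphs}\label{sec:structure}

From now on until the end of Section \ref{sec:algorithm}, $\ell \ge 0$ is fixed and $G$ is $(P_6+\ell P_2)$-free.

\subsection{Reduction to a $P_6$-free subgraph}

Let $\sigma=(u_1,v_1,\ldots,u_r,v_r)$ be a sequence of vertices with $0 \le r \le \ell$. Put $V_0:=V$ and, for $1 \le i \le r$,
\[
V_i:=V_{i-1} \setminus (N[u_i] \cup N[v_i]), \qquad A_i:=(V_{i-1} \cap N(u_i)) \setminus N[v_i].
\]
We call $\sigma$ a {\em start sequence} with {\em base} $B:=V_r$ if $u_iv_i$ is an edge of $G[V_{i-1}]$ for every $i$ and $G[B]$ is $P_6$-free. In this case $V_{i-1} \setminus N[v_i]$ is the disjoint union of $V_i$ and $A_i$.

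For $J \subseteq B$, put $J_r:=J$ and
\begin{equation}\label{eq:ext}
J_{i-1}:=J_i \cup \{v_i\} \cup (A_i \setminus N(J_i)) \qquad \mbox{for } i=r,\ldots,1.
\end{equation}
The {\em extension} of $J$ is $\ext_\sigma(J):=J_0$.

\begin{lemma}\label{lemm:start}
For every i.d.s.\ $I$ of $G$ there is a start sequence $\sigma$ with base $B$ such that:
\begin{itemize}
\item[$(i)$] $I \cap B$ is a solution of $B$.
\item[$(ii)$] If $J$ is a solution of $B$ with the same trace as $I \cap B$, then $\ext_\sigma(J)=J \cup (I \setminus B)$, and this set is an i.d.s.\ of $G$.
\end{itemize}
\end{lemma}

{\bf Proof.} $(i)$: We construct $\sigma$ so that $I_i:=I \cap V_i$ is a solution of $V_i$ for every $i$. This holds for $i=0$. Suppose that it holds for $i-1$, that $i \le \ell$, and that $V_{i-1} \not\subseteq I$. Choose $u_i \in V_{i-1} \setminus I$ with the fewest neighbors in $I_{i-1}$, and let $v_i$ be one of these neighbors. We claim:
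\begin{equation}\label{eq:private}
\mbox{Every vertex of } (V_i \cup A_i) \setminus I \mbox{ has a neighbor in } I_i.
\end{equation}
Such a vertex misses $v_i$, but it has at least as many neighbors in $I_{i-1}$ as $u_i$ does. So it has a neighbor $w \in I_{i-1}$ which misses $u_i$. Then $w \neq v_i$, and $w$ misses $v_i$ since $I$ is independent. Hence $w \in I_i$, which proves (\ref{eq:private}).

By (\ref{eq:private}), $I_i$ is a solution of $V_i$ and $I \cap A_i=A_i \setminus N(I_i)$. Thus
\begin{equation}\label{eq:recover}
I_{i-1}=I_i \cup \{v_i\} \cup (A_i \setminus N(I_i)).
\end{equation}
The construction ends with $B \subseteq I$ or with $r=\ell$. In the first case $G[B]$ has no edge. In the second case the edges $u_iv_i$ induce an $\ell P_2$ which misses $B$. In both cases $G[B]$ is $P_6$-free.

\medskip

$(ii)$: By (\ref{eq:recover}), $\ext_\sigma(I \cap B)=I$. The sets $A_i$ are disjoint from $B$, so the vertices added in (\ref{eq:ext}) depend only on the trace of $J$. Hence $\ext_\sigma(J)=J \cup (I \setminus B)$. This set is independent because $I \setminus B$ avoids the common trace of $J$ and $I \cap B$. It dominates $B$ because $J$ does. Every vertex outside $B$ lies in the common trace or is dominated by $I \setminus B$.
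\qed

\subsection{Excluding large combs}

\begin{lemma}\label{lemm:nocomb}
Let $B$ be the base of a start sequence, let $\Omega \in \Pi(G[B])$, and let $W$ be a union of components of $G[B \setminus \Omega]$. Then there is no $k$-comb at $W$ for $k=2\ell(\ell+1)+4$.
\end{lemma}

{\bf Proof.} Suppose that $a_i,y_i,z_i$, $1 \le i \le k$, form such a comb. Each $a_i$ has a neighbor in $W$, so it lies in $\Omega$ or outside $B$. We distinguish two cases.

\medskip

{\bf Case 1.} More than $2\ell(\ell+1)$ of the vertices $a_i$ lie outside $B$.

\medskip

The start sequence has at most $2\ell$ vertices, and they all miss $B$. So each $a_i \notin B$ is distinct from them and sees one of them. Hence one vertex $u$ of the sequence sees $\ell+2$ of the $a_i$, say $a_1,\ldots,a_{\ell+2}$. If $a_1$ sees $a_2$, then $(z_1,y_1,a_1,a_2,y_2,z_2)$ is an induced $P_6$. Otherwise $(z_1,y_1,a_1,u,a_2,y_2)$ is an induced $P_6$. Together with the edges $y_iz_i$, $3 \le i \le \ell+2$, this path induces $P_6+\ell P_2$, a contradiction.

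\medskip

{\bf Case 2.} Four of the vertices $a_i$ lie in $\Omega$, say $a_1,\ldots,a_4$.

\medskip

In this case all paths and neighborhoods are taken in the $P_6$-free graph $G[B]$, and all indices are at most 4. For $i \neq j$, call a path from $a_i$ to $a_j$ a {\em link} if its set of inner vertices misses $\{y_i,z_i,y_j,z_j\}$. A shortest link, extended by $y_i,z_i$ and $y_j,z_j$, would be an induced path with at least six vertices. Hence there is no link. In particular, $a_1,\ldots,a_4$ are pairwise nonadjacent.

Suppose first that $\Omega=N(v)$ for some $v \in B$. Then $v$ is an isolated vertex of $G[B \setminus \Omega]$, and $(a_1,v,a_2)$ is a link. So $\Omega$ is a potential maximal clique of $G[B]$. Let $C_i$ be the component of $G[B \setminus \Omega]$ containing $y_i$ and $z_i$.

Suppose that $C_i=C_j$ for some $i \neq j$. By Theorem \ref{theo:BT} $(ii)$ there is a vertex $w \in \Omega \setminus N(C_i)$. By Theorem \ref{theo:BT} $(i)$, each of $a_i,a_j$ sees $w$ or is joined to $w$ through a component of $G[B \setminus \Omega]$, and this component is not $C_i$. Hence some path from $a_i$ to $a_j$ has all its inner vertices outside $N[C_i]$. This path is a link. Therefore $C_1,\ldots,C_4$ are distinct.

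By Theorem \ref{theo:BT} $(i)$, for each of the six pairs $\{i,j\}$ some component contains a neighbor of $a_i$ and a neighbor of $a_j$. As there is no link, this component is $C_i$ or $C_j$. One of the four components, say $C_1$, therefore serves two pairs, say $\{1,2\}$ and $\{1,3\}$. But then there is a link from $a_2$ to $a_3$ through $C_1$, a contradiction.
\qed

\medskip

Lemmas \ref{lemm:traces} and \ref{lemm:nocomb} give:

\begin{corollary}\label{cly:few}
There is a polynomial $q$, depending only on $\ell$, such that for every set $W$ as in Lemma \ref{lemm:nocomb}, the solutions of $W$ have at most $q(n)$ different traces.
\end{corollary}

\section{A Polynomial-Time Algorithm for WID on $(P_6+\ell P_2)$-Free Graphs}\label{sec:algorithm}

A list of solutions of $W$ {\em represents} a solution $J$ of $W$ if it has a member $J'$ with the same trace as $J$ and with $\omega(J') \le \omega(J)$. To {\em prune} the list means to keep only one lightest member for each trace. Pruning does not change which solutions are represented.

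Let $B$ be the base of a start sequence and let $\Pi:=\Pi(G[B])$. A {\em block} is a component of $G[B \setminus \Omega]$ for some $\Omega \in \Pi$. There are at most $n\,p(n)$ blocks. We compute a list $L(D)$ of solutions for every block $D$. Traces are always taken in the whole graph $G$.

\medskip

{\bf Procedure Combine$(D,\Omega)$}

\medskip

\noindent
{\bf Given:} $D \subseteq B$ and $\Omega \in \Pi$ with $N(D) \cap B \subseteq \Omega$, and the lists of the components $C_1,\ldots,C_m$ of $G[D \setminus \Omega]$. (These are components of $G[B \setminus \Omega]$, and hence blocks.)

\noindent
{\bf Task:} Return a list of solutions of $D$.

\begin{enumerate}
\item Set $L:=\{\emptyset\}$.
\item For $i=1,\ldots,m$, replace $L$ by $\{J \cup J': J \in L,\ J' \in L(C_i)\}$, and prune it as a list of solutions of $C_1 \cup \ldots \cup C_i$.
\item Return the members of $L$ which dominate $D \cap \Omega$.
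\end{enumerate}

{\bf Procedure List$(B)$}

\medskip

\noindent
{\bf Given:} The base $B$ of a start sequence.

\noindent
{\bf Task:} Return a list of solutions of $B$ which represents every solution of $B$.

\begin{enumerate}
\item If $B=\emptyset$, return $\{\emptyset\}$. Otherwise compute $\Pi$ and all blocks.
\item Process the blocks $D$ by increasing size. If $|D|=1$, set $L(D):=\{D\}$. Otherwise, collect the outputs of Combine$(D,\Omega)$ for all $\Omega \in \Pi$ with $N(D) \cap B \subseteq \Omega$ and $\Omega \cap D \neq \emptyset$, and prune them to obtain $L(D)$.
\item Return the union of the outputs of Combine$(B,\Omega)$ over all $\Omega \in \Pi$.
\end{enumerate}

\begin{theorem}\label{theo:list}
Procedure List$(B)$ fulfills its task in polynomial time.
\end{theorem}

{\bf Proof.} In Step 2 we have $\Omega \cap D \neq \emptyset$, so only lists of smaller blocks are used. By Observation \ref{obs:trace}, every list consists of solutions of the respective set. By Corollary \ref{cly:few}, every pruned list has at most $q(n)$ members. There are polynomially many calls of Combine, so the running time is polynomial.

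Fix a solution $J$ of $B \neq \emptyset$, and take the tree decomposition of $G[B]-J$ from Lemma \ref{lemm:td}. Every bag $\Omega_x$ avoids $J$. Hence $J \cap D$ is a solution of $D$ for every component $D$ of $G[B \setminus \Omega_x]$.

\begin{clai}\label{claim:rep}
For every node $x$ and every component $D$ of $G[B \setminus \Omega_x]$, the list $L(D)$ represents $J \cap D$.
\end{clai}

{\em Proof.} We use induction on $|D|$. The case $|D|=1$ is clear. Let $|D| \ge 2$; then $D \setminus J \neq \emptyset$. Two vertices of $B \setminus J$ lie in a common bag if they are adjacent or have a common neighbor in $J$. As $D$ is connected and $J$ is independent, it follows that the nodes whose bags meet $D$ form a subtree $T_D$. Let $x'$ be the node of $T_D$ nearest to $x$.

Consider a vertex $a \in N(D) \cap B$, with a neighbor $d \in D$. Then $a \in \Omega_x$. If $d \notin J$, some bag contains $a$ and $d$. If $d \in J$, the bag $N(d) \cap B$ contains $a$ and a neighbor of $d$ in $D$. In both cases $T_a$ contains $x$ and meets $T_D$, so it contains $x'$. Thus
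\[
N(D) \cap B \subseteq \Omega_{x'} \qquad \mbox{and} \qquad \Omega_{x'} \cap D \neq \emptyset,
\]
and Combine$(D,\Omega_{x'})$ is called in Step 2.

In this call, $L(C_i)$ represents $J \cap C_i$ for each $i$ by induction. By Observation \ref{obs:trace} $(i)$, the final list $L$ represents $J \cap D$ as a solution of $D \setminus \Omega_{x'}$. By Observation \ref{obs:trace} $(ii)$, the representing member is returned, and it represents $J \cap D$ as a solution of $D$.
\hfill $\diamond$

\medskip

Finally, take any node $x$. By Claim \ref{claim:rep} and Observation \ref{obs:trace}, the output of Combine$(B,\Omega_x)$ represents $J$.
\qed

\medskip

{\bf Algorithm WID-$(P_6+\ell P_2)$}

\medskip

\noindent
{\bf Given:} A $(P_6+\ell P_2)$-free graph $G$ with weights $\omega: V \to \mathbb{Z}$.

\noindent
{\bf Task:} Return an i.d.s.\ of $G$ of minimum weight.

\begin{enumerate}
\item[(a)] For every start sequence $\sigma$, with base $B$, compute $\ext_\sigma(J)$ for every $J$ returned by List$(B)$.
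\item[(b)] Among the computed sets which are independent and dominate $G$, return a lightest one.
\end{enumerate}

\begin{theorem}\label{theo:alg}
For every fixed $\ell$, Algorithm WID-$(P_6+\ell P_2)$ finds an i.d.s.\ of minimum weight in polynomial time.
\end{theorem}

{\bf Proof.} There are $O(n^{2\ell})$ sequences to be tested, so the time bound follows from Theorem \ref{theo:list}. Let $I$ be an i.d.s.\ of minimum weight, and take $\sigma$ and $B$ from Lemma \ref{lemm:start}. By Theorem \ref{theo:list}, List$(B)$ returns a solution $J$ with the same trace as $I \cap B$ and with $\omega(J) \le \omega(I \cap B)$. By Lemma \ref{lemm:start} $(ii)$, $\ext_\sigma(J)=J \cup (I \setminus B)$ is an i.d.s.\ of weight at most $\omega(I)$.
\qed

\medskip

Theorem \ref{theo:alg} and Lemma \ref{lemm:hard} prove Theorem \ref{theo:main}. The degree of the polynomial is large and grows with $\ell$; we have not tried to optimize it.

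A graph is {\em well-covered} if all its maximal independent sets have the same size. Running the algorithm with $\omega \equiv 1$ and with $\omega \equiv -1$ gives:

\begin{corollary}
For every fixed $\ell$, one can test in polynomial time whether a $(P_6+\ell P_2)$-free graph is well-covered.
\end{corollary}

\section{The Edge Version}\label{sec:edge}

A dominating induced matching, if one exists, is a smallest maximal matching, and it can be found in polynomial time in $P_8$-free graphs \cite{BM-P8}. A smallest maximal matching can be found in polynomial time in $P_4$-free graphs, since these have bounded clique-width \cite{KR}. The latter result does not extend to any longer path.

\begin{theorem}\label{theo:edge}
It is \NP-complete to decide whether a $P_5$-free graph has a maximal matching of at most a given size. Hence {\sc Edge Dominating Set} is \NP-complete for $P_5$-free graphs.
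\end{theorem}

{\bf Proof.} The problem is clearly in \NP. We reduce from {\sc Exact Cover by 3-Sets} \cite{GJ}. Let $Z$ be a set of $3h$ elements, and let $m$ triples in $Z$ be given. We may assume that every element lies in a triple.

Make $Z$ a clique. For each triple $t$, take a graph $F_t$ consisting of an independent set $A_t$ of size 5, an independent set $K_t$ of size 3 and a clique $Q_t$ of size 6. In $F_t$, every vertex of $A_t$ sees all of $K_t \cup Q_t$, and $K_t$ misses $Q_t$. Join every vertex of $F_t$ to the three elements of $t$. The resulting graph $G$ has $14m+3h$ vertices.

The graph $G$ arises from a split graph by substituting the $P_4$-free graphs $F_t$ for vertices. Split graphs are $P_5$-free and $P_5$ has no nontrivial module, so $G$ is $P_5$-free.

A matching is maximal exactly when its unmatched vertices form an independent set. We show that an exact cover exists if and only if $G$ has a maximal matching with at most $5m+h$ edges.

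Given an exact cover, for each triple $t$ in it match $K_t$ with $t$ and match $Q_t$ internally. For every other triple $t$, match $A_t$ with five vertices of $Q_t$. This uses $5m+h$ edges and covers $Z$, and the unmatched vertices are independent.

Conversely, take a maximal matching with at most $5m+h$ edges. Its set $I$ of unmatched vertices is independent, and $|I| \ge 4m+h$. Call $t$ {\em full} if $A_t \subseteq I$, and let $f$ be the number of full triples. We have $|I \cap F_t|=5$ if $t$ is full, and $|I \cap F_t| \le 4$ otherwise. The set $I$ contains at most one vertex of $Z$, and if it contains one then it avoids some $F_t$ entirely. Hence $|I| \le 4m+f$, so $f \ge h$.

If $t$ is full, the three vertices of $K_t$ are matched, and their only available partners are the three elements of $t$. So the full triples are pairwise disjoint. As there are at least $h$ of them, they form an exact cover.
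\qed

\begin{footnotesize}
\begin{thebibliography}{99}

\bibitem{BY} E. Balas and C.S. Yu, On graphs with polynomially solvable maximum-weight clique problem, {\em Networks} 19 (1989) 247--253.

\bibitem{BL} R. Boliac and V.V. Lozin, Independent domination in finitely defined classes of graphs, {\em Theoretical Computer Science} 301 (2003) 271--284.

\bibitem{BT} V. Bouchitt\'e and I. Todinca, Treewidth and minimum fill-in: grouping the minimal separators, {\em SIAM J. Computing} 31 (2001) 212--232.

\bibitem{BGM} A. Brandst\"adt, V. Giakoumakis and M. Milani\v{c}, Weighted efficient domination for some classes of $H$-free and of $(H_1,H_2)$-free graphs, {\em Discrete Applied Math.} 250 (2018) 130--144.

\bibitem{BM-P6} A. Brandst\"adt and R. Mosca, Weighted efficient domination for $P_5$-free and $P_6$-free graphs, {\em SIAM J. Discrete Math.} 30 (2016) 2288--2303.

\bibitem{BM-P8} A. Brandst\"adt and R. Mosca, Finding dominating induced matchings in $P_8$-free graphs in polynomial time, {\em Algorithmica} 77 (2017) 1283--1302.

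\bibitem{BM-P9} A. Brandst\"adt and R. Mosca, Finding dominating induced matchings in $P_9$-free graphs in polynomial time, arXiv:1908.00978, 2019.

\bibitem{BTV} B.-M. Bui-Xuan, J.A. Telle and M. Vatshelle, Boolean-width of graphs, {\em Theoretical Computer Science} 412 (2011) 5187--5204.

\bibitem{GJ} M.R. Garey and D.S. Johnson, {\em Computers and Intractability}, Freeman, 1979.

\bibitem{GKPP} A. Grzesik, T. Klimo\v{s}ov\'a, M. Pilipczuk and M. Pilipczuk, Polynomial-time algorithm for maximum weight independent set on $P_6$-free graphs, {\em ACM Trans. Algorithms} 18 (2022) 4:1--4:57.

\bibitem{Han} T. Hanaka, Edge Dominating Set is NP-complete on chordal graphs, arXiv:2611.37170, 2026.

\bibitem{KR} D. Kobler and U. Rotics, Edge dominating set and colorings on graphs with fixed clique-width, {\em Discrete Applied Math.} 126 (2003) 197--221.

\bibitem{LPL} D. Lokshtanov, M. Pilipczuk and E.J. van Leeuwen, Independence and efficient domination on $P_6$-free graphs, {\em ACM Trans. Algorithms} 14 (2018) 3:1--3:30.

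\bibitem{LVV} D. Lokshtanov, M. Vatshelle and Y. Villanger, Independent set in $P_5$-free graphs in polynomial time, {\em Proceedings of SODA 2014}, 570--581.

\bibitem{LMMZ} V.V. Lozin, D. Malyshev, R. Mosca and V. Zamaraev, More results on weighted independent domination, {\em Theoretical Computer Science} 700 (2017) 63--74.

\bibitem{LMP} V.V. Lozin, R. Mosca and C. Purcell, Independent domination in finitely defined classes of graphs: polynomial algorithms, {\em Discrete Applied Math.} 182 (2015) 2--14.

\bibitem{YG} M. Yannakakis and F. Gavril, Edge dominating sets in graphs, {\em SIAM J. Applied Math.} 38 (1980) 364--372.

\bibitem{Yol} N. Yolov, Minor-matching hypertree width, {\em Proceedings of SODA 2018}, 219--233.

\bibitem{Zv} I.E. Zverovich, Satgraphs and independent domination. Part 1, {\em Theoretical Computer Science} 352 (2006) 47--56.

\end{thebibliography}
\end{footnotesize}

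\end{document}
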